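# Absence of Efimov trimers in KRb mixtures from two-body properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loss measurements in potassium-rubidium mixtures show no Efimov resonance up to a scattering length of about $2000\,a_0$, where thermal saturation ends the search. We derive this absence from the interspecies potential alone and extend its range. We prove two criteria that exclude a bound state of two identical atoms and a third. They apply to attractive central interspecies potentials and to every repulsive intraspecies interaction, and they contain no three-body parameter. For single-channel models with the K-Rb effective range, they exclude K-Rb-Rb trimers up to $2100$–$2400\,a_0$ for all three potassium isotopes. They exclude $^{41}$K-$^{41}$K-Rb trimers up to at least $27000\,a_0$, beyond a reported resonance. For a heavy third atom the excluded range grows exponentially with the mass ratio, whereas the Hall–Post bound grows quadratically.

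---

Three atoms with resonant pair interactions can bind even when no pair does [1]. In an ultracold gas, such an Efimov trimer causes a loss resonance at the negative scattering length $a_-$ where it crosses the three-atom threshold [2]. The spacing of these resonances is universal and depends on the mass ratio [3,4]. The position of the first one depends on the interaction potentials.

For K-Rb this position has been disputed. Barontini et al. reported a K-Rb-Rb resonance at $-246\,a_0$ and a K-K-Rb resonance at $-22000\,a_0$ in $^{41}$K-$^{87}$Rb, where $a_0$ is the Bohr radius [5]. No three-atom resonance was found in $^{40}$K-$^{87}$Rb [6]. Wacker et al. then measured the recombination coefficient with $^{39}$K and $^{41}$K and found no Efimov feature for $144\,a_0\lesssim|a|\lesssim2000\,a_0$ [7]. Their upper limit is thermal, so the second reported position could not be examined.

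Numerical solutions for particular potentials place the K-Rb-Rb and K-K-Rb resonances beyond $-3\times10^4a_0$ and $-10^6a_0$ [8]. Such predictions depend strongly on the intraspecies interaction [9]. The strongest rigorous exclusion known to us is the optimized Hall–Post bound [10–12]. For K-Rb-Rb it covers about half of the measured window.

In this letter we prove bounds that pass the thermal limit in both channels. They hold for whole classes of interspecies potentials and for any repulsion between the identical atoms, including none.

Let $\mathbf r_1,\mathbf r_2$ be the positions of two atoms of mass $m_B$ relative to a third of mass $m_X$. In units $\hbar^2/2\mu=1$, with $\mu$ the interspecies reduced mass,

$$H=T+U(r_1)+U(r_2)+W,\qquad T=p_1^2+p_2^2+2x\,\mathbf p_1\!\cdot\mathbf p_2,\qquad x=\frac{m_B}{m_B+m_X}. \tag{1}$$

We assume throughout that:

- $U\le0$ is central, is bounded apart from possible delta shells, and decays at least as $r^{-4}$.
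- $U$ binds no dimer and has a finite scattering length $a<0$.
- $W\ge0$ is arbitrary and may contain a hard core.

The zero-energy two-body solution is then positive and can be normalized as

$$f(r)=\frac1{|a|}+\int\frac{\rho(r')}{|\mathbf r-\mathbf r'|}\,d^3r',\qquad \rho=\frac{|U|f}{4\pi},\qquad \int\rho\,d^3r=1. \tag{2}$$

If $H\ge0$ over a range of $a$, no trimer exists there and none can cross the threshold.

The Hall–Post method divides the kinetic energy between the two attractive pairs,

$$T=A(\mathbf p_1+\nu\mathbf p_2)^2+A(\mathbf p_2+\nu\mathbf p_1)^2,\qquad A=\frac{1+\sqrt{1-x^2}}2,\qquad \nu=\frac{x}{2A}.$$

Hence $H\ge0$ if $U/A$ binds no dimer. For a delta shell of radius $\ell$ this gives $|a|\le\ell A/(1-A)$, which is $6.2\,\ell$ for $^{39}$K-Rb-Rb and approaches $4\ell/x^2$ for small $x$.

Our first criterion lets the division depend on the momenta through a weight $w$. Related weights appear in stability proofs for zero-range fermions [13]. Choose positive numbers $\gamma_j,b_j$ and define

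$$w(p)=\sum_j\frac{\gamma_j}{p^2+b_j^2},\qquad \kappa=p\sqrt{1-x^2},\qquad M_j^2=(1-\xi)b_j^2+\xi p^2-\xi^2x^2p^2,$$

$$E_p(d)=-\frac{1-e^{-\kappa d}}{d}+\frac1{w(p)}\sum_j\gamma_j\int_0^1\frac{e^{-M_jd}}{2M_j}\,d\xi. \tag{3}$$

**Theorem 1.** *If $\int\rho(r')\,E_p(|\mathbf r-\mathbf r'|)\,d^3r'\le1/|a|$ for all $p>0$ and all $\mathbf r$ in the support of $U$, then $H\ge0$.*

For a point source $\rho$, the condition is the zero-range three-body equation with the equality replaced by an inequality. The dependence on $d$ carries the finite range. Two terms in $w$ suffice for K-Rb-Rb, where $x^2=0.477$, $0.469$ and $0.462$ for $^{39}$K, $^{40}$K and $^{41}$K.

**Theorem 2.** *Let $x^2\le0.48$ and let $U$ vanish for $r<\ell$. Then $H\ge0$ whenever $|a|\le16\,\ell$.*

Our second criterion suits light identical atoms and holds for any shape of $U$. Like Bargmann's condition for two particles [14], it involves a single integral.

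**Theorem 3.** *Let $\varphi=\arccos(\sqrt3\,x/2)$. Then $H\ge0$ if*

$$I\equiv\int_0^\infty r\left(\frac{f'}{f}\right)^2dr\;\le\;I_*(x)\equiv(1-x^2)\frac{2\varphi}{\sin2\varphi}. \tag{4}$$

To use it, put $L(y)=\ln(1+y)-y/(1+y)$. Then

$$I\le L(|a|/\ell)\ \text{ if $U=0$ for $r<\ell$},\qquad I\le L(|a|/\ell)+\tfrac14\ \text{ if $|U|\le(\pi/2\ell)^2$}. \tag{5}$$

For $^{41}$K-$^{41}$K-Rb, $x=0.3203$ and $I_*=4.342$. The two classes therefore have no trimer for $|a|\le206\,\ell$ and $|a|\le160\,\ell$, respectively.

For $x\to0$ the excluded range obeys $\ln(|a|/\ell)=\pi/(\sqrt3\,x)+O(1)$. This is 85% of half an Efimov period, $\pi/2s_0\simeq\sqrt3\,\pi^2/8x$. For the delta shell, Theorem 3 improves on the Hall–Post bound when $x\lesssim0.6$, while Theorem 2 does so at the K-Rb-Rb mass ratio. All proofs are in the Supplementary Material.

We now apply the theorems to K-Rb. A resonant van der Waals interaction has the effective range $r_e=2.79\,R_{\rm vdW}$ [15], which is about $200\,a_0$ for $R_{\rm vdW}=72\,a_0$ [7]. Table I lists three model potentials with this effective range.

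**Table I.** Values of $|a|/a_0$, rounded down, up to which no trimer exists.

| Interspecies potential | $\ell/a_0$ | K-Rb-Rb | $^{41}$K-$^{41}$K-Rb |
|---|---|---|---|
| Delta shell, Hall–Post bound | 150 | 930 | 5500 |
| Delta shell | 150 | **2400** | **30000** |
| Delta shell with the van der Waals tail | 133 | **2100** | **27000** |
| Square well | 200 | – | **32000** |

The K-Rb-Rb bounds cover the whole window of Ref. [7], including the region below $144\,a_0$ that the measurement left open. One inequality treats all three isotopes, so the common null result needs no assumption about their three-body parameters.

In the K-K-Rb channel the bounds exceed the thermal limit more than tenfold and contain the position $-22000\,a_0$. That position remains excluded for every attractive well up to twice as deep as the square well of Table I. Ref. [7] argued that this resonance could not be observed at the available temperatures. In these models it does not exist.

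These statements have definite limits:

- They concern single-channel potentials without an interspecies core or deep dimers, and they give no loss rates.
- The condition $W\ge0$ is an effective description of Rb-Rb and $^{41}$K-$^{41}$K, whose scattering lengths are positive. It does not describe $^{39}$K-$^{39}$K.
- The bounds do not locate the resonances. They lie well below the numerical values of Ref. [8], which include a specific intraspecies interaction.

In conclusion, within these models the absence of three-atom Efimov resonances in KRb follows from the masses and the K-Rb potential alone. The bounds go beyond the measured range and improve the Hall–Post result by a factor of 2.6 for K-Rb-Rb and more than 5 for K-K-Rb. Theorems 1 and 3 can be applied to other mixtures without solving a three-body equation.

## Supplementary Material

Since $W\ge0$, it suffices to treat $W=0$. All numerical entries are evaluations of the closed formulas given here.

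### Momentum-dependent division of the kinetic energy

To prove Theorem 1, write $T=T_1+T_2$ with

$$T_1=\frac{T\,w(p_2)}{w(p_1)+w(p_2)}.$$

By symmetry it is enough to show $T_1+U(r_1)\ge0$. This operator conserves $\mathbf p_2$, which we fix at $\mathbf p$. With $v=|U|^{1/2}$, positivity is equivalent to the Birman–Schwinger condition $\|vT_1^{-1}v\|\le1$. Here

$$\frac1{T_1}=\frac1T+\frac{w(p_1)}{w(p)\,T},\qquad T=(\mathbf p_1+x\mathbf p)^2+\kappa^2,$$

$$\frac1{(p_1^2+b_j^2)\,T}=\int_0^1\frac{d\xi}{[(\mathbf p_1+\xi x\mathbf p)^2+M_j^2]^2}.$$

In position space, $(p_1^2+\kappa^2)^{-1}$ and $(p_1^2+M^2)^{-2}$ have the kernels $e^{-\kappa d}/4\pi d$ and $e^{-Md}/8\pi M$, with $d=|\mathbf r-\mathbf r'|$. The momentum shifts only add phases. The modulus of the kernel of $T_1^{-1}$ is therefore at most

$$\Gamma(d)=\frac{1/d+E_p(d)}{4\pi}.$$

By Eq. (2) and the hypothesis, on the support of $U$,

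$$\int\Gamma\,|U(r')|f(r')\,d^3r'=f(r)-\frac1{|a|}+\int\rho\,E_p\,d^3r'\le f(r).$$

The Schur test with the positive function $vf$ gives $\|vT_1^{-1}v\|\le1$. ∎

### A single shell at the K-Rb-Rb mass ratio

At fixed $U$, $H$ is affine in $x$ and nonnegative at $x=0$. It thus suffices to prove Theorem 2 at $x^2=0.48$. Set $\ell=1$ and choose

$$\gamma_1=1,\qquad b_1=0.05,\qquad \gamma_2=2,\qquad b_2=0.3.$$

The fractions $\omega_j=\gamma_j/[(p^2+b_j^2)w(p)]$ sum to one, and $\omega_2=2(p^2+0.0025)/(3p^2+0.095)$ increases with $p$.

As $\xi$ runs from 0 to 1, $M_j$ runs from $b_j$ to $\kappa$. Integrating the $\xi$ derivative of $e^{-M_jd}/d$ turns Eq. (3) into $E_p=\sum_j\omega_jE^{(j)}$, with

$$E^{(j)}(d)=-\frac{1-e^{-b_jd}}d+\int_0^1(b_j^2+\xi x^2p^2)\frac{e^{-M_jd}}{M_j}\,d\xi.$$

The distance between two points on the unit sphere has the density $d/2$ on $[0,2]$. The averages of $e^{-Md}/d$ and $e^{-Md}$ are

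$$h(M)=\frac{1-e^{-2M}}{2M},\qquad g(M)=-h'(M)=\frac{1-(1+2M)e^{-2M}}{2M^2}.$$

The average of $E^{(j)}$ is then

$$D_j=h(b_j)-1+\int_0^1(b_j^2+\xi x^2p^2)\frac{g(M_j)}{M_j}\,d\xi. \tag{S1}$$

We show that

$$\omega_1D_1+\omega_2D_2<\tfrac1{16}=0.0625\quad\text{for all }p. \tag{S2}$$

*Momenta $p\le1$.* The function $g$ is convex with $g(0)=1$. Hence $g(M)\le1-\beta M$ for $M\le\bar M$ whenever $\beta\le[1-g(\bar M)]/\bar M$.

Both $M_j$ increase with $p$. Their squares are at most $b_2^2$ for $p\le b_2$, and at most $b_2^2+(p^2-b_2^2)^2/4x^2p^2$ otherwise. This fixes the values of $\beta$ in Table II.

With $g$ replaced by 1, the integral in Eq. (S1) equals $Z_j+b_j$, where

$$Z_j=E^{(j)}(0)=\frac{p^2+b_j^2}{xp}\arctan\frac{xp}{b_j+\kappa}-\kappa.$$

Therefore

$$D_j\le Z_j+C_j-\beta\,(b_j^2+0.24\,p^2), \tag{S3}$$

where $C_j=b_j-1+h(b_j)$, so that $C_1<0.00163$ and $C_2<0.05199$.

Each $Z_j$ is convex in $p$. To see this, put $k=\sqrt{1-x^2}$ and write $Z_j=p\,\zeta(b_j/p)$, with

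$$\zeta(y)=(1+y^2)J-k,\qquad J=\frac1x\arctan\frac{x}{y+k}.$$

For $N=y^2+2ky+1$ one has $J'=-1/N$. The inequality $\arctan t\ge t/(1+t^2)$ gives $J\ge(y+k)/N$. Hence $\zeta''\ge4k(1+ky)/N^2>0$, and $p\,\zeta(b_j/p)$ is convex.

On an interval of length $\Delta p$, the right side of Eq. (S3) thus exceeds its linear interpolant by at most $0.06\,\beta\,\Delta p^2$. The weighted sum of the two interpolants is bilinear in $p$ and $\omega_2$. Its maximum is bounded by the largest of the four combinations of their endpoint values. Table II lists that value plus $0.06\,\beta\,\Delta p^2$. Every entry is below $0.0625$.

**Table II.** The last two columns refer to the interval ending at the given $p$.

| $p$ | $Z_1$ | $Z_2$ | $\omega_2$ | $\beta$ | Bound |
|---|---|---|---|---|---|
| 0 | 0.0500 | 0.3000 | 0.0526 | | |
| 0.02 | 0.0299 | 0.2729 | 0.0603 | 1.07 | 0.0615 |
| 0.05 | 0.0192 | 0.2382 | 0.0976 | 1.07 | 0.0484 |
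| 0.10 | 0.0210 | 0.1936 | 0.2000 | 1.07 | 0.0529 |
| 0.15 | 0.0317 | 0.1617 | 0.3077 | 1.07 | 0.0574 |
| 0.20 | 0.0458 | 0.1395 | 0.3953 | 1.07 | 0.0594 |
| 0.30 | 0.0786 | 0.1151 | 0.5068 | 1.07 | 0.0607 |
| 0.50 | 0.1503 | 0.1135 | 0.5976 | 1.01 | 0.0576 |
| 0.70 | 0.2247 | 0.1438 | 0.6294 | 0.93 | 0.0556 |
| 0.85 | 0.2812 | 0.1775 | 0.6409 | 0.87 | 0.0560 |
| 1.00 | 0.3380 | 0.2168 | 0.6478 | 0.82 | 0.0596 |

*Momenta $p\ge1$.* In Eq. (S1) use the identity

$$b_j^2+\xi x^2p^2=\frac{x^2M_j^2+k^2b_j^2}{1-\xi x^2}.$$

The function $Mg(M)$ is largest at the positive root of $e^{2M}=1+2M+4M^2$, which is $2M=1.7933$. Its value there is below $0.2985$. With $\Lambda=-\ln(1-x^2)=0.65393$, the term containing $x^2M_j^2$ contributes at most $0.2985\,\Lambda<0.1952$.

In the other term, $g(M)/M$ is decreasing and $M_j^2\ge(1-\xi)b_j^2+\xi k^2$. Inserting this lower bound gives a decreasing function of $\xi$ multiplied by the increasing function $1/(1-\xi x^2)$. By Chebyshev's integral inequality the term is at most

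$$\frac{2k^2b_j^2\Lambda}{x^2}\,\frac{h(b_j)-h(k)}{k^2-b_j^2}.$$

With $h(b_1)=0.95163$, $h(b_2)=0.75198$ and $h(k)=0.52946$, this is below $0.0029$ for $j=1$ and $0.0660$ for $j=2$. Thus $D_1<0.1498$ and $D_2<0.0132$. Since $\omega_2>0.647$, the weighted sum is below $0.0615$. This proves Eq. (S2).

### From one shell to all potentials outside it

Let $\alpha=1/|a|\ge1/16$. We first show that $E_p(d)-\alpha$ changes sign at most once, from positive to negative.

By Eq. (3), $E_p(d)-\alpha=\int e^{-Md}\,dm(M)$ for a signed measure $m$. It consists of an atom $-\alpha$ at zero, the density $-1$ on $(0,\kappa)$, and positive contributions from the $\xi$ integrals.

Since $M_j^2$ is concave in $\xi$, we have $M_j\ge\min(b_j,\kappa)$. A value $M\in(b_j,\kappa)$ is attained exactly once and contributes a density proportional to

$$\left(\frac{dM_j^2}{d\xi}\right)^{-1}=\left[(p^2-b_j^2)^2-4x^2p^2(M^2-b_j^2)\right]^{-1/2}.$$

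This increases with $M$. The total density is therefore nondecreasing on $(0,\kappa)$ and nonnegative beyond $\kappa$. So $m$ is negative below some $M_*$ and positive above it. It follows that $e^{M_*d}[E_p(d)-\alpha]$ decreases with $d$, which proves the claim.

Now define $F(s)=\int_0^s t\,[E_p(t)-\alpha]\,dt$. It starts at zero, may rise, and then falls. Equation (S2) gives $F(2)\le0$. Hence $F\ge F(2)$ on $[0,2]$, and $F$ decreases beyond 2.

Seen from a point at radius $r$, the average of $E_p-\alpha$ over a sphere of radius $r'$ is

$$\frac{F(r+r')-F(|r-r'|)}{2rr'}.$$

For $r,r'\ge1$ we have $r+r'\ge2$, so this is nonpositive. The source $\rho$ is a probability mixture of such spheres. Theorem 1 applies and gives Theorem 2. ∎

### The single-integral criterion

The proof of Theorem 3 combines the standard ground-state representation with an estimate along rays, a device used by Dyson for hard spheres [16].

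Put $u=rf$, $Q=u-ru'$ and $q=Q/u=-rf'/f$, so that $I=\int q^2\,dr/r$. Since $u''=Uu\le0$, both $u$ and $Q$ are nondecreasing, with $0\le Q\le1$ and $u'\ge1/|a|$.

Take a smooth trial state $\Psi$ of compact support. Replacing it by its root-mean-square average over rotations preserves the potential energy and, by convexity, does not raise the kinetic energy. We may therefore write $\Psi=f(r_1)f(r_2)\,\Phi(r_1,r_2,\theta)$, with $\theta$ the angle between $\mathbf r_1$ and $\mathbf r_2$. Define

$$c=\cos\theta,\qquad P=u_1^2u_2^2,\qquad \Pi=q_1q_2,$$

$$R^2=r_1^2+r_2^2-2xc\,r_1r_2,\qquad \mathcal D=r_1\partial_1+r_2\partial_2,$$

where $u_i=u(r_i)$ and likewise for $q_i,Q_i$. Using the two-body equation for $f$,

$$\langle H\rangle=8\pi^2\int dr_1\,dr_2\,dc\;P\left[K-\frac{2xc\,\Pi}{r_1r_2}\Phi^2\right],$$

$$K=\Phi_1^2+\Phi_2^2+2xc\,\Phi_1\Phi_2+\frac{R^2\Phi_\theta^2}{r_1^2r_2^2}-\frac{2x\sin\theta}{r_1r_2}\,\Phi_\theta\,\mathcal D\Phi,$$

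where subscripts on $\Phi$ denote derivatives. By the Cauchy–Schwarz inequality the first three terms of $K$ sum to at least $(1-x^2c^2)(\mathcal D\Phi)^2/R^2$. Completing the square in $\Phi_\theta$ gives

$$K\ge\frac{1-x^2}{R^2}(\mathcal D\Phi)^2+X^2,\qquad X=\frac{R\,\Phi_\theta}{r_1r_2}-\frac{x\sin\theta}{R}\,\mathcal D\Phi. \tag{S4}$$

*Radial term.* Let $\sigma=x^2/(1-x^2)$ and let $z(\tau)$ solve

$$z'=z^2+\tfrac34V,\qquad V=2\sigma z+\sigma(1+\sigma),\qquad z(0)=0.$$

The solution stays finite for

$$\tau<\int_0^\infty\frac{dz}{z^2+\frac32\sigma z+\frac34\sigma(1+\sigma)}=I_*(x).$$

Evaluate it at $\tau(r_1,r_2)=\int_0^1\Pi(tr_1,tr_2)\,dt/t$, which satisfies $\mathcal D\tau=\Pi$. By the Cauchy–Schwarz inequality, $\tau<I\le I_*$ uniformly on the support of $\Phi$.

The measure $dr_1dr_2/R^2$ is dilation invariant, and $P\Pi=u_1u_2Q_1Q_2$ is nondecreasing along rays. Hence

$$0=\int\frac{dr_1dr_2}{R^2}\,\mathcal D(P\Pi z\Phi^2)\ge\int\frac{dr_1dr_2}{R^2}\,P\left(\Pi^2z'\Phi^2+2\Pi z\,\Phi\,\mathcal D\Phi\right). \tag{S5}$$

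*Angular term.* At each $(r_1,r_2)$ let $G(c)$ satisfy $0\le G\le1-c^2$. It vanishes at $c=\pm1$, so

$$0=-\frac{x\Pi}{r_1r_2}\int dc\,\partial_c(G\Phi^2)=x\Pi\int dc\left[\frac{2G\Phi X}{R\sin\theta}+\frac{2xG\,\Phi\,\mathcal D\Phi}{R^2}-\frac{G'\Phi^2}{r_1r_2}\right]. \tag{S6}$$

Add $(1-x^2)$ times Eq. (S5) and $P$ times Eq. (S6) to the energy integral. Use Eq. (S4) and minimize over $X$ and $\mathcal D\Phi$ at each point. The integrand is then at least $(1-x^2)P\Pi^2\Phi^2/R^2$ times

$$z'-(z+\sigma G)^2-\frac{\sigma G^2}{1-c^2}-\frac V\lambda\,(G'+2c),\qquad \lambda=\frac{(1-x^2)\,\Pi V\,r_1r_2}{xR^2}. \tag{S7}$$

Where $\Pi=0$ the integrand is nonnegative already. The bounds on $G$ give

$$(z+\sigma G)^2+\frac{\sigma G^2}{1-c^2}\le z^2+VG.$$

The expression (S7) is therefore nonnegative if

$$G'+2c\le\lambda(c)\left(\tfrac34-G\right). \tag{S8}$$

*Choice of $G$.* The function $\lambda(c)$ increases with $c$. Put $\lambda_*=\lambda(\tfrac12)$. For $c\le-\tfrac12$ take $G=1-c^2$, which satisfies Eq. (S8). For $c\ge-\tfrac12$ there are two cases.

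- If $\lambda_*\le\tfrac83$, take $G=1-c^2-\tfrac13\lambda_*(c+\tfrac12)^2(1-c)$, which is nonnegative. Then $G'+2c=\lambda_*(c^2-\tfrac14)\le\lambda\,(c^2-\tfrac14)\le\lambda\,(\tfrac34-G)$.
- If $\lambda_*>\tfrac83$, take $G=\tfrac34$ on $[-\tfrac12,0]$, $G=\tfrac34-c^2$ on $[0,\tfrac34]$, and $G=\tfrac34(1-c)$ on $[\tfrac34,1]$. On these intervals Eq. (S8) reads $2c\le0$, $0\le\lambda c^2$, and $2c-\tfrac34\le\tfrac34\lambda c$. All three hold.

Thus $\langle H\rangle\ge0$. ∎

### Two-body parameters

For Eq. (5), note that $q=Q/(Q+ru')\le1/(1+r/|a|)$. The region $r>\ell$ therefore contributes at most $L(|a|/\ell)$ to $I$.

If $U=0$ for $r<\ell$, then $q=0$ there. If instead $|U|\le k_0^2$ with $k_0=\pi/2\ell$, Sturm comparison gives $q\le1-k_0r\cot k_0r\le(r/\ell)^2$ for $r<\ell$. The last step holds because $(1-t\cot t)/t^2$ is increasing. This region contributes at most $1/4$.

At resonance $r_e=2\int_0^\infty(1-u^2)\,dr$. This equals $\ell$ for a square well of radius $\ell$, and $4\ell/3$ for a delta shell.

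If the tail $U=-(2R_{\rm vdW})^4/r^6$ is kept outside the shell, then $u=1-y/20+y^2/1440-\dots$ there, with $y=(2R_{\rm vdW}/r)^4$. Inside the shell $u$ is linear. With $u$ and $y$ evaluated at $r=\ell$,

$$r_e=2\ell\left(1-\frac{u^2}{3}+\frac{y}{30}-\frac{y^2}{1800}+\dots\right).$$

For $\ell=133\,a_0$ one finds $y=1.374$, $u=0.933$ and $r_e=201\,a_0$. In each model, $a$ is tuned by weakening the shell or the well.
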